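\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\Rnum{\mathbb{R}}
\def\d{\mathrm{d}}
\def\id{\mathrm{id}}
\def\Rop{\mathcal{R}}

\begin{document}

\title[Well-posedness for $U(1)$-invariant peakon equations]{A short proof of well-posedness and blow-up\\ for the $U(1)$-invariant peakon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $U(1)$-invariant peakon equations of the NLS hierarchy are reduced to one ordinary differential equation in a Banach algebra.
This gives a short proof of the theorem of Anco, He and Qiao on local well-posedness in Besov spaces,
with no use of transport estimates and for a larger range of indices.
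The $L^1$ conservation law and the blow-up results are derived from the same equation.

\medskip\noindent
2020 Mathematics Subject Classification: 35G25, 35B30, 35B44, 35Q53

\noindent
\textit{Keywords}: peakon, modified Camassa--Holm equation, Lagrangian coordinates, Besov space, local well-posedness, blow-up.
\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation \cite{CamHol}
\[
m_t+um_x+2u_xm=0,\quad m=u-u_{xx},
\]
is the prototype of an integrable equation that has both peaked solitary waves and breaking waves.
It has a cubic relative, the modified CH (mCH) or FORQ equation \cite{Fok,Fuch,OlvRos,Qia}
\[
m_t+((u^2-u_x^2)m)_x=0,\quad m=u-u_{xx},
\]
whose Cauchy problem and singularities were studied in \cite{FuGuiLiuQu,GuiLiuOlvQu,CheLiuQuZha}.
Two complex analogues, associated with the Hirota and NLS equations, were derived in \cite{AncMob}.
They are the members $\theta=0$ and $\theta=\pi/2$ of the integrable family \cite{AncChaSzm}
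\begin{equation}\label{family}
m_t+(\Re(e^{i\theta}Q)m)_x-i\,\Im(e^{i\theta}Q)m=0,
\quad Q=(u+u_x)(\bar u-\bar u_x),
\quad m=u-u_{xx},
\end{equation}
where $\theta\in[0,\pi)$.

Anco, He and Qiao \cite{AncHeQia} proved that \eqref{family} is locally well-posed for $m\in B^s_{p,r}(\Rnum)$ with $s>\max(\frac12,\frac1p)$,
and went on to obtain an $L^1$ conservation law, a blow-up criterion, and a sufficient condition for blow-up.
Their well-posedness proof follows the scheme that Danchin \cite{Dan} used for the CH equation.
A sequence of linear transport equations is solved, and the iterates are bounded in $B^s_{p,r}$ and shown to converge in $B^{s-1}_{p,r}$.
Continuous dependence is then recovered from a stability lemma of Li and Yin \cite{LiYin}.
Later Besov space arguments for CH-type equations, such as \cite{YeYinGuo,ShaYan}, obtain uniqueness in Lagrangian coordinates,
but they still rely on transport estimates for existence and continuous dependence.

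The proof given here uses none of this theory.
Let $z(t,x)$ have as real part the displacement of the particle that starts at $x$, and as imaginary part the change in its phase.
Then \eqref{family} is equivalent to
\begin{equation}\label{intro.ode}
z_t=e^{i\theta}\,(1-\partial_x)^{-1}\big(m_0e^{-\bar z}\big)\cdot(1+\partial_x)^{-1}\big(\bar m_0e^{\bar z}\big),
\quad z|_{t=0}=0 .
\end{equation}
The right-hand side is built from products, exponentials, and two fixed operators that gain a derivative.
It is therefore an everywhere convergent power series on the algebra $B^{s+1}_{p,r}$, and Picard's theorem applies in that space.
All that remains is to undo a change of variable, which is done by interpolation.

Several of the ideas have earlier sources.
Solving a fluid equation as an ODE for its flow goes back to Ebin and Marsden \cite{EbiMar}.
For the CH equation see \cite{HolRay,LeePre,GlaSue}.
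In particular, Holden and Raynaud \cite{HolRay} write the nonlocal terms as one-sided convolutions weighted by exponentials of the displacement,
and Glass and Sueur \cite{GlaSue} prove that the flow is analytic in time.
The closest work is by Gao and Liu \cite{GaoLiu}, who treat the mCH equation in Lagrangian coordinates for compactly supported $C^k$ data
and express the velocity as a product of two half-line integrals.
Karlsen and Rybalko \cite{KarRyb} extend their method to a two-component system in $C^k\cap W^{k,1}$.
Position and phase were combined into one complex variable, for finitely many peakons, in \cite{AncChaSzm}.
Changes of variable in Besov and Sobolev spaces are a classical subject \cite{BouSic,IncKapTop,IkeIshTan}, and the case needed here is proved below.
Our contribution is to put the Lagrangian equation in the form \eqref{intro.ode}, which makes sense without any monotonicity or decay assumption,
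and to deduce the Besov theory from it.

The paper is arranged as follows.
Section~\ref{sec:results} states the results.
The main one, local well-posedness, is proved in Section~\ref{sec:wp}.
Sections~\ref{sec:L1}, \ref{sec:criterion} and~\ref{sec:blowup} treat the conservation law, the blow-up criterion and the occurrence of blow-up,
and Section~\ref{sec:conclude} contains some closing remarks.
The textbook facts about Besov spaces that we use are listed in the Appendix as (A1)--(A4).

\section{Main Results}\label{sec:results}

We first fix notation.
Let $C_b$ be the algebra of bounded continuous complex functions on $\Rnum$.
The operators $P_\pm=(1\mp\partial_x)^{-1}$ are given by
\[
P_+f(x)=\int_x^\infty e^{x-y}f(y)\,\d y,
\qquad
P_-f(x)=\int_{-\infty}^x e^{y-x}f(y)\,\d y .
\]
They have norm $1$ on $C_b$, and for $a,b\in C_b$ they satisfy
\begin{equation}\label{leibniz}
(P_+a\cdot P_-b)_x=b\,P_+a-a\,P_-b .
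\end{equation}
Since $u\pm u_x=P_\pm m$, the Cauchy problem for \eqref{family} reads
\begin{equation}\label{pde}
m_t+(Jm)_x=i\Omega m,\quad m|_{t=0}=m_0,
\qquad
J+i\Omega=e^{i\theta}Q,\quad Q=P_+m\cdot P_-\bar m ,
\end{equation}
with $J$ and $\Omega$ real.
The equation is understood in the sense of distributions.
By \eqref{leibniz},
\[
J_x=\Re\big(e^{i\theta}((u+u_x)\bar m-(\bar u-\bar u_x)m)\big).
\]

Throughout, $1\le p,r\le\infty$ and
\begin{equation}\label{indices}
s>\tfrac1p,\qquad\text{or}\qquad s=\tfrac1p,\ \ r=1,\ \ p<\infty .
\end{equation}
We write $X^\sigma=B^\sigma_{p,r}(\Rnum)$, with norm $\|\cdot\|_\sigma$.
For $r=\infty$, weak continuity and weak convergence refer to the pairing with $B^{-s}_{p',1}$,
and $C_w$ denotes the weakly continuous functions of $t$.

\begin{theo}[Well-posedness]\label{thm:wp}
For every $m_0\in X^s$, problem \eqref{pde} has a unique maximal solution
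\begin{equation}\label{class}
m\in\begin{cases}
C([0,T^*);X^s)\cap C^1([0,T^*);X^{s-1}), & r<\infty,\\
C_w([0,T^*);X^s)\cap C^{0,1}_{\rm loc}([0,T^*);X^{s-1}), & r=\infty,
\end{cases}
\end{equation}
and $T^*\ge c/\|m_0\|_s^2$ for a constant $c=c(s,p,r)>0$.

If $m_{0,n}\to m_0$ in $X^s$ and $T<T^*$, then for large $n$ the corresponding solutions $m_n$ exist on $[0,T]$.
For $r<\infty$, they converge to $m$ in $C([0,T];X^s)\cap C^1([0,T];X^{s-1})$.
For $r=\infty$, they converge to $m$ in $C([0,T];X^\sigma)$ for every $\sigma<s$, and weakly in $X^s$ uniformly on $[0,T]$.
\end{theo}

This contains \cite[Theorem 2.1]{AncHeQia}, together with the continuity statement \cite[Proposition 3.2]{AncHeQia}.
The restriction $s>\frac12$ is removed, and the critical spaces $B^{1/p}_{p,1}$ are included.

\begin{theo}[$L^1$ conservation]\label{thm:L1}
If $m_0\in X^s\cap L^1$, then $\|m(t)\|_{L^1}=\|m_0\|_{L^1}$ for $0\le t<T^*$.
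\end{theo}

\begin{theo}[Blow-up criterion]\label{thm:criterion}
Let $m_0\in H^s$ with $s>\frac12$, and let $T\in(0,T^*]$ be finite.
Then $T=T^*$ if and only if
\begin{equation}\label{criterion}
\limsup_{t\uparrow T}\,\inf_{x\in\Rnum}J_x(t,x)=-\infty .
\end{equation}
In that case $\inf_x J_x(t,x)\le-(T^*-t)^{-1}+O(1)$ as $t\uparrow T^*$.
\end{theo}

\begin{theo}[Blow-up]\label{thm:blowup}
Let $m_0\in H^s\cap L^1$ with $s>\frac12$, and let $C_0\ge\frac12\|m_0\|_{L^1}^3$.
Suppose that $J_x(0,x_0)\le-\sqrt{2C_0|m_0(x_0)|}<0$ at some point $x_0$.
Then
\begin{equation}\label{T1}
T^*\le T_1:=\frac{|J_x(0,x_0)|-\sqrt{J_x(0,x_0)^2-2C_0|m_0(x_0)|}}{C_0|m_0(x_0)|} .
\end{equation}
\end{theo}

\begin{rema}
Theorems~\ref{thm:L1}--\ref{thm:blowup} correspond to Theorems 2.2--2.4 of \cite{AncHeQia}, with two clarifications.
First, the criterion concerns finite times. Nothing is claimed about global solutions as $t\to\infty$.
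Second, the blow-up theorem is worded in \cite{AncHeQia} with an unspecified $C_0>0$ and with $T^*=T_1$.
This cannot be meant literally, because the hypothesis survives when $C_0$ is decreased, whereas $T_1$ changes.
The argument there takes $C_0=7\|m_0\|_{L^1}^3$ and yields $T^*\le T_1$, which is a case of Theorem~\ref{thm:blowup}.
\end{rema}

\section{Local well-posedness}\label{sec:wp}

The proof has three steps: we reduce \eqref{pde} to an ODE, solve the ODE, and change back to the original variable.

\subsection{Reduction to an ordinary differential equation}

Write \eqref{intro.ode} as
\begin{equation}\label{ode}
z_t=F(m_0,z):=e^{i\theta}\,P_+(m_0e^{-\bar z})\cdot P_-(\bar m_0e^{\bar z}),
\qquad z|_{t=0}=0,
\end{equation}
and put $h=x+\Re z$.
By \eqref{leibniz}, $F(m_0,\cdot)$ maps $C_b$ continuously into $C^1_b$ when $m_0\in C_b$.
So a solution in $C^1([0,T];C_b)$ automatically lies in $C^1([0,T];C^1_b)$.

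\begin{lemm}\label{lem:reduction}
Let $m_0\in C_b$.
The bounded continuous solutions of \eqref{pde} on $[0,T]\times\Rnum$ are exactly the functions $m$ defined by
\begin{equation}\label{formula}
m(t,h(t,x))\,h_x(t,x)=m_0(x)\,e^{i\,\Im z(t,x)},
\end{equation}
where $z\in C^1([0,T];C_b)$ solves \eqref{ode} and $\inf h_x>0$.
Moreover,
\begin{equation}\label{flow}
z_t(t,x)=e^{i\theta}Q(t,h(t,x)).
\end{equation}
\end{lemm}

\begin{proof}
Let $m$ be any bounded continuous function with $m|_{t=0}=m_0$.
Let $z$ be any bounded $C^1$ function with $z|_{t=0}=0$ and $\inf h_x>0$.
Then $H(t,x)=(t,h(t,x))$ is a $C^1$ diffeomorphism of $[0,T]\times\Rnum$.
We make two observations.

(a) \emph{If \eqref{formula} holds, then \eqref{ode} and \eqref{flow} are the same equation.}
Indeed, substituting $h(t,y)$ for $y$ in the integrals defining $P_\pm$ gives
\begin{equation}\label{substitution}
(P_+m)\circ H=e^{\Re z}P_+(m_0e^{-\bar z}),
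\qquad
(P_-\bar m)\circ H=e^{-\Re z}P_-(\bar m_0e^{\bar z}),
\end{equation}
and the outer exponentials cancel in the product.

(b) \emph{If \eqref{flow} holds, then \eqref{pde} is equivalent to \eqref{formula}.}
Indeed, $\phi\mapsto\psi=e^{i\,\Im z}\,\phi\circ H$ is a bijection of $C^1_c((0,T)\times\Rnum)$, and by \eqref{flow} and the chain rule,
\[
\iint m\,(\phi_t+J\phi_x+i\Omega\phi)\,\d x\,\d t=\iint (m\circ H)\,h_x\,e^{-i\,\Im z}\,\psi_t\,\d x\,\d t .
\]
The left side vanishes for all $\phi$ exactly when $m$ solves \eqref{pde}.
The right side vanishes for all $\psi$ exactly when the continuous function $(m\circ H)h_xe^{-i\,\Im z}$ is independent of $t$.

Now suppose $m$ solves \eqref{pde}.
Since $Q$ and $Q_x$ are bounded and continuous, the flow $h$ of $J$ is $C^1$, with $h_x=\exp\int_0^tJ_x\circ H\,\d\tau$ bounded away from zero.
The function $z=\int_0^te^{i\theta}Q\circ H\,\d\tau$ satisfies $\Re z=h-x$ and \eqref{flow}.
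So (b) gives \eqref{formula}, and (a) gives \eqref{ode}.
The latter holds in $C_b$ because $t\mapsto z(t)$ is Lipschitz into $C_b$.

Conversely, given $z$, define $m$ by \eqref{formula}.
Then (a) gives \eqref{flow}, and (b) gives \eqref{pde}.
\end{proof}

\subsection{Solution of the ordinary differential equation}

\begin{lemm}\label{lem:ode}
For $m_0\in X^s$, problem \eqref{ode} has a unique maximal solution $z\in C^1([0,T_z);X^{s+1})$.
If $T_z<\infty$, then $\|z(t)\|_{L^\infty}$ is unbounded, and so $z$ is also the unique maximal solution in $C_b$.
If $m_{0,n}\to m_0$ in $X^s$ and $T<T_z$, then the solutions $z_n$ exist on $[0,T]$ for large $n$ and converge to $z$ in $C([0,T];X^{s+1})$.
\end{lemm}

\begin{proof}
The spaces $C_b$, $X^s$ and $X^{s+1}$ are Banach algebras, and $P_\pm:X^s\to X^{s+1}$ are bounded, by (A1) and (A2).
Hence $F$ is Lipschitz on bounded sets, both as a map $X^s\times X^{s+1}\to X^{s+1}$ and as a map $C_b\times C_b\to C_b$.
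Picard's theorem, with $m_0$ as a parameter, gives existence, uniqueness in both spaces, and continuous dependence.
It also shows that $\|z\|_{s+1}$ is unbounded if $T_z<\infty$.

Suppose that $\|z\|_{L^\infty}\le R$ on $[0,T_z)$, and put $a=m_0e^{-\bar z}$, $b=\bar m_0e^{\bar z}$.
By (A2), with constants depending on $R$ and $m_0$,
\[
\|z_t\|_{s+1}\le C\big(\|a\|_{L^\infty}\|b\|_s+\|b\|_{L^\infty}\|a\|_s\big)\le C(1+\|z\|_{s+1}).
\]
Gronwall's inequality then forces $T_z=\infty$.
\end{proof}

\subsection{Return to the original variable}

Let $U$ be the set of real $\xi\in X^{s+1}$ with $\inf(1+\xi')>0$, and for $\xi\in U$ put
\[
\Rop_\xi f=f\circ(\id+\xi)^{-1}.
\]
Let $s_*=s$ if $r<\infty$, and let $s_*$ be any number in $(0,s)$ if $r=\infty$.

\begin{lemm}\label{lem:composition}
Let $\xi\in U$ and $g=1+\xi'$.
\begin{itemize}
\item[(i)] The operators $f\mapsto f/g$ on $X^s$, and $\Rop_\xi$ on $X^\sigma$ for $0<\sigma<s+1$, are bounded.
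Their norms are controlled by $\|\xi\|_{s+1}$ and $1/\inf g$.
\item[(ii)] The map $(\xi,f)\mapsto\Rop_\xi(f/g)$ is continuous from $U\times X^s$ to $X^{s_*}$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) By (A2), $1/g-1\in X^s$.
So multiplication by $1/g$ is bounded on $X^s$ and on $L^p$, and by (A3) on $X^\sigma$ for $0<\sigma\le s$.

The map $k=(\id+\xi)^{-1}$ is a bi-Lipschitz $C^1$ diffeomorphism.
So $\Rop_\xi$ is bounded on $L^p$ and on $W^{1,p}$, and by (A3) on $X^\sigma$ for $0<\sigma<1$.
Since
\[
(\Rop_\xi f)'=\Rop_\xi(f'/g),
\qquad
\|f\|_{\sigma+1}\simeq\|f\|_\sigma+\|f'\|_\sigma,
\]
boundedness on $X^\sigma$ with $0<\sigma\le s$ implies boundedness on $X^{\sigma+1}$.
This reaches every non-integer $\sigma\in(0,s+1)$, and (A3) fills in the integers.

(ii) Let $\xi_n\to\xi$ in $U$ and $f_n\to f$ in $X^s$.
The bounds in (i) are uniform in $n$, and $w_n=f_n/g_n$ converges to $w=f/g$ in $X^s$, because $1/g_n-1/g=(g-g_n)/(gg_n)$.
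Also $\|k_n-k\|_{L^\infty}\le\|\xi_n-\xi\|_{L^\infty}/\inf g\to0$.
For $v\in X^{s+1}$ we have
\[
(\Rop_{\xi_n}-\Rop_\xi)v=(k_n-k)\int_0^1v'\circ\big((1-\lambda)k+\lambda k_n\big)\,\d\lambda .
\]
The maps $(1-\lambda)k+\lambda k_n$ have derivatives bounded below by a fixed positive number, so this expression tends to zero in $L^p$.
It is bounded in $X^{s+1/2}$ by (i), so it tends to zero in $X^s$ by (A3).
Consequently
\[
\limsup_{n\to\infty}\|\Rop_{\xi_n}w_n-\Rop_\xi w\|_{s_*}\le C\|w-v\|_{s_*},
\]
with $C$ independent of $v$.
By (A4), the right side can be made arbitrarily small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wp}}

Let $z$ be given by Lemma~\ref{lem:ode}, and define
\begin{equation}\label{Tstar}
T^*=\sup\Big\{T<T_z:\ \inf_{[0,T]\times\Rnum}h_x>0\Big\},
\qquad
m(t)=\Rop_{\Re z(t)}\Big(\frac{m_0e^{i\,\Im z(t)}}{h_x(t)}\Big),\quad t<T^* .
\end{equation}

\emph{Lifespan.}
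Choose $\delta>0$ so that $\|z\|_{s+1}\le\delta$ implies $\|z_x\|_{L^\infty}\le\frac12$.
On this ball $\|F(m_0,z)\|_{s+1}\le C\|m_0\|_s^2$.
The solution cannot leave the ball before the time $\delta/(C\|m_0\|_s^2)$, which is therefore a lower bound for $T^*$.

\emph{Existence and continuous dependence.}
By Lemma~\ref{lem:reduction}, $m$ solves \eqref{pde}.
Let $T<T^*$ and $m_{0,n}\to m_0$ in $X^s$.
Then $z_n\to z$ in $C([0,T];X^{s+1})$, so for large $n$ the functions $\partial_xh_n$ have a common positive lower bound on $[0,T]\times\Rnum$.
By Lemma~\ref{lem:composition}(i), $m$ and $m_n$ are uniformly bounded in $X^s$ on $[0,T]$.
By Lemma~\ref{lem:composition}(ii), they are continuous into $X^{s_*}$, and $m_n(t_n)\to m(t)$ in $X^{s_*}$ whenever $t_n\to t$.
Hence $m_n\to m$ in $C([0,T];X^{s_*})$.

Next, $m_t=i\Omega m-(Jm)_x$, and by (A1) and (A2) the right side is a bounded cubic map from $X^s$ to $X^{s-1}$.
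For $r<\infty$, this gives the assertions about $C^1([0,T];X^{s-1})$.
For $r=\infty$, it shows that $m$ is Lipschitz from $[0,T]$ to $X^{s-1}$.
Weak continuity and uniform weak convergence then follow from the last part of (A4).

\emph{Uniqueness and maximality.}
Any solution on $[0,T]$ with the regularity \eqref{class} lies in $C([0,T];C_b)$.
For $r<\infty$ this is (A1).
For $r=\infty$, the solution is bounded in $X^s$ by the uniform boundedness principle,
hence continuous into $X^\sigma\subset C_b$ for $\frac1p<\sigma<s$ by (A3).
By Lemma~\ref{lem:reduction} it comes from a solution of \eqref{ode} in $C_b$ with $\inf h_x>0$, and by Lemma~\ref{lem:ode} that solution is $z$.
Thus $T<T^*$, and the given solution equals $m$.
\qed

\section{$L^1$ conservation law}\label{sec:L1}

\subsection{Proof of Theorem~\ref{thm:L1}}

Formula \eqref{formula} gives $|m(t,h(t,x))|\,h_x(t,x)=|m_0(x)|$.
Integrate over $x$ and change variables.
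\qed

\section{Blow-up criterion}\label{sec:criterion}

We show that $z$ continues analytically past the blow-up time.

\begin{lemm}\label{lem:continuation}
Let $m_0\in H^s$ with $s>\frac12$.
If $T^*<\infty$, then $T^*<T_z$.
\end{lemm}

\begin{proof}
Let $t<T^*$ and $A(t)=\|z(t)\|_{L^\infty}$.
Then $|h(t,y)-h(t,x)|\ge\max(0,|y-x|-2A)$.
Since $h$ is increasing, \eqref{substitution} and the Cauchy--Schwarz inequality give
\[
|P_\pm m|\le\|m_0\|_{L^2}\Big(\int_0^\infty e^{-2\max(0,y-2A)}\,\d y\Big)^{1/2}=\|m_0\|_{L^2}\big(2A+\tfrac12\big)^{1/2}.
\]
By \eqref{flow}, $A(t)\le\|m_0\|_{L^2}^2\int_0^t(2A+\frac12)\,\d\tau$.
So $A$ is bounded on $[0,T^*)$, and Lemma~\ref{lem:ode} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

If $T<T^*$, then $J_x$ is bounded on $[0,T]\times\Rnum$, and \eqref{criterion} fails.

Suppose $T=T^*<\infty$.
By Lemma~\ref{lem:continuation} and \eqref{Tstar}, $\inf_xh_x(T^*,x)=0$.
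Since $h_x(T^*,\cdot)-1\in H^s$ vanishes at infinity, the infimum is attained at some point $x_1$.

The solution $z$ is real-analytic in $t$.
Indeed, if $z$ and $\bar z$ are treated as independent unknowns, then \eqref{ode} and its conjugate form a holomorphic system on $H^{s+1}\times H^{s+1}$,
and Picard's iteration converges on a complex disc around each time.
Thus $t\mapsto h_x(t,x_1)$ is analytic near $T^*$, is positive for $t<T^*$, and has a zero of some finite order $n\ge1$ at $T^*$.
Differentiating the real part of \eqref{flow} in $x$, we obtain
\[
J_x(t,h(t,x_1))=\frac{h_{xt}(t,x_1)}{h_x(t,x_1)}=-\frac{n}{T^*-t}+O(1).
\]
This proves \eqref{criterion} and the stated rate.
\qed

\section{Blow-up phenomenon}\label{sec:blowup}

As in \cite{GuiLiuOlvQu,CheLiuQuZha,GaoLiu,AncHeQia}, the idea is to bound $h_x$ by a quadratic polynomial in $t$.
The required estimate can be read off from \eqref{ode}.

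\begin{lemm}\label{lem:second}
Let $m_0\in X^s\cap L^1$ and $\mu=\|m_0\|_{L^1}$.
Then $|z_{xtt}(t,x)|\le\frac12\mu^3|m_0(x)|$ for $t<T^*$.
\end{lemm}

\begin{proof}
Put $a=m_0e^{-\bar z}$ and $b=\bar m_0e^{\bar z}$.
By \eqref{leibniz}, $z_{xt}=e^{i\theta}(bP_+a-aP_-b)$.
Since $a_t=-\bar z_ta$ and $b_t=\bar z_tb$,
\begin{equation}\label{zxtt}
e^{-i\theta}z_{xtt}=\bar z_t\,(bP_+a+aP_-b)-bP_+(\bar z_ta)-aP_-(\bar z_tb).
\end{equation}
Let $\mu_+(x)=\int_x^\infty|m_0|\,\d y$ and $\mu_-=\mu-\mu_+$.
Because $h$ is increasing, every $f\in C_b$ satisfies
\[
|P_+(fa)|\le e^{-\Re z}\mu_+\|f\|_{L^\infty},
\qquad
|P_-(fb)|\le e^{\Re z}\mu_-\|f\|_{L^\infty}.
\]
Taking $f=1$ gives $|z_t|\le\mu_+\mu_-\le\frac14\mu^2$.
Taking $f=1$ and $f=\bar z_t$ in \eqref{zxtt} then gives $|z_{xtt}|\le2\cdot\frac14\mu^2(\mu_++\mu_-)|m_0|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blowup}}

We have $h_x(0,x_0)=1$ and $h_{xt}(0,x_0)=J_x(0,x_0)$.
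By Lemma~\ref{lem:second} and Taylor's formula,
\[
0<h_x(t,x_0)\le1+J_x(0,x_0)\,t+\tfrac12C_0|m_0(x_0)|\,t^2,\qquad 0\le t<T^* .
\]
The polynomial on the right vanishes at $T_1>0$.
Hence $T^*\le T_1$.
\qed

\section{Concluding Remarks}\label{sec:conclude}

Formula \eqref{Tstar} writes the solution map as an ODE flow followed by a change of variable.
Because that flow can be computed in $C_b$, the time $T^*$ does not depend on $(s,p,r)$.
No estimate for the difference of two solutions in $B^{s-1}_{p,r}$ is needed, which is why the condition $s>\frac12$ disappears.
In the Sobolev scale, \eqref{indices} cannot be relaxed to $s=\frac12$ for the whole family,
since Geba \cite{Geb} has proved norm inflation for the mCH equation with $m\in H^{1/2}$.

It would be interesting to know whether the continuation of $z$ beyond $T^*$ in Lemma~\ref{lem:continuation}
is related to the conservative peakon solutions of \cite{AncChaSzm}.

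\appendix
\section{Besov spaces}

Let $\Delta_j$, $j\ge-1$, be the nonhomogeneous Littlewood--Paley blocks, and let $S_j=\sum_{l<j}\Delta_l$.
The norm of $X^\sigma=B^\sigma_{p,r}$ is $\|f\|_\sigma=\big\|(2^{j\sigma}\|\Delta_jf\|_{L^p})_j\big\|_{\ell^r}$, and $H^\sigma=B^\sigma_{2,2}$.
The following facts hold for all $1\le p,r\le\infty$.
For (A1), (A2) and (A4), see \cite[Chapter 2]{BahCheDan}.

\medskip\noindent
(A1) \emph{Embeddings and multipliers.}
The spaces $X^\sigma$ decrease as $\sigma$ increases.
They embed in $L^p$ for $\sigma>0$ and in $W^{1,p}$ for $\sigma>1$.
Under \eqref{indices}, $X^s$ embeds in $C_b$.
The operators $\partial_x:X^{\sigma+1}\to X^\sigma$ and $P_\pm:X^\sigma\to X^{\sigma+1}$ are bounded,
so that $\|f\|_{\sigma+1}\simeq\|f\|_\sigma+\|f'\|_\sigma$.

\medskip\noindent
(A2) \emph{Products and smooth functions.}
For $\sigma>0$ and $f,g\in X^\sigma\cap L^\infty$,
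\[
\|fg\|_\sigma\le C\big(\|f\|_{L^\infty}\|g\|_\sigma+\|g\|_{L^\infty}\|f\|_\sigma\big).
\]
If $f$ is real and $\Phi\in C^\infty(\Rnum)$ with $\Phi(0)=0$, then $\|\Phi(f)\|_\sigma\le C(\Phi,\|f\|_{L^\infty})\|f\|_\sigma$.
Applying these inequalities to $e^{\Re f}$, $\cos\Im f$ and $\sin\Im f$ gives
$\|e^f-1\|_\sigma\le C(\|f\|_{L^\infty})\|f\|_\sigma$ for complex $f$.

\medskip\noindent
(A3) \emph{Real interpolation.}
Let $\sigma_0\ne\sigma_1$, $0<\lambda<1$, and $\sigma=(1-\lambda)\sigma_0+\lambda\sigma_1$.
Let $Y_l$ be $X^{\sigma_l}$, or $L^p$ if $\sigma_l=0$, or $W^{1,p}$ if $\sigma_l=1$.
Then $(Y_0,Y_1)_{\lambda,r}=X^\sigma$.
This is \cite[Theorem 6.4.5]{BerLof}, combined with $B^j_{p,1}\subset W^{j,p}\subset B^j_{p,\infty}$ for $j=0,1$.
In particular, a linear operator bounded on $Y_0$ and $Y_1$ is bounded on $X^\sigma$,
and $\|f\|_\sigma\le C\|f\|_{Y_0}^{1-\lambda}\|f\|_{Y_1}^\lambda$.

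\medskip\noindent
(A4) \emph{Approximation and duality.}
If $f\in X^s$, then $S_jf\in X^{s+1}$.
Moreover, $S_jf\to f$ in $X^\sigma$ for every $\sigma<s$, and also for $\sigma=s$ if $r<\infty$.
For $r=\infty$, $\sigma<s$ and $\phi\in B^{-s}_{p',1}$,
\[
|\langle f,\phi\rangle|\le C\|f\|_s\|\phi-S_j\phi\|_{B^{-s}_{p',1}}+C_j\|f\|_\sigma\|\phi\|_{B^{-s}_{p',1}} .
\]
Hence, on bounded subsets of $X^s$, $\langle f,\phi\rangle\to0$ as $\|f\|_\sigma\to0$.

\end{document}
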